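\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hmarginratio=1:1,top=32mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pm}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\RR}{\mathscr R}
\newcommand{\ov}{\overline}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fil}{\operatorname{fill}}
\newcommand{\inn}{\operatorname{int}}
\newcommand{\vmin}{v_{\min}}
\newcommand{\vmax}{v_{\max}}
\newcommand{\Pstar}{\textup{(P$\circledcirc$)}}
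\newcommand{\Pplus}{\textup{(P$\circledcirc^+$)}}
\newcommand{\Pbox}{\textup{(P$_{\rm box}$)}}
\newcommand{\Pcube}{\textup{(P$_{\rm cube}$)}}
\newcommand{\PFI}{\textup{(P$_{\rm FI}$)}}

\begin{document}

\title[Sharp criteria for ballistic behavior of geometric motions]{Sharp criteria for ballistic behavior of forced geometric motions in random environments of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study forced mean curvature flow in stationary random environments with a finite range of dependence. Fischer and Ingmanns showed that in dimension $d=2$ a crossing criterion for a range of thin boxes implies an `effective minimum speed' on the scale $h$, up to a probability $\exp(-ch^\alpha)$ with $\alpha<1$. We obtain the optimal rate $\alpha=1$ in every dimension $d\ge2$, from a criterion on a single scale. In the plane it suffices that one box of width $w$ and length $r$ is crossed, in each direction and at any speed, with probability $\exp(-c_0r/w)$. This condition is also necessary, and the threshold is optimal up to the value of $c_0$. For $d\geq3$ thin fingers have to be excluded. We prove that they cannot form where the forcing varies by a factor less than $d/(d-1)$. It follows that sparse Poisson obstacles admit an effective minimum speed in every dimension, as expected by Fischer and Ingmanns.
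\end{abstract}

\maketitle
{\small\textbf{MSC2020 subject classification:} 60K35, 53E10, 35R60, 35B27}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We ask whether ballistic motion of an interface in a random environment can be detected from a bounded sample of the environment. The interface is the boundary of a set in $\R^d$, $d\ge2$, which moves with normal velocity
\begin{equation}\label{eq_motion}
V=a(x,\nu)H+F(x,\nu).
\end{equation}
Here $\nu$ is the outer normal, $H$ is the mean curvature (negative for balls), and $a\geq0$. The forcing $F$ may change sign. The pair $(a,F)$ is bounded, Lipschitz, stationary and of finite range of dependence.

The quantitative homogenization theory of Fischer and Ingmanns \cite{FIa} for \eqref{eq_motion} rests on a strong form of ballisticity, the \emph{almost guaranteed effective minimum speed} \Pstar. Roughly, it says that near a given point the front advances by $h$ in every time interval of length $h/\vmin$, up to enclosures of width of order $h$, except on an event of probability $C\exp(-ch^\alpha)$. The exponent $\alpha$ is called the \emph{rate}, and it enters the tail bounds of \cite{FIa}.

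The main result of \cite{FIb} is a sufficient condition for \Pstar{} in dimension $d=2$. It concerns boxes of length $r$ and width $w\sim r^{1/q}$, for all $r$ in an interval. These must be crossed at a prescribed speed, with a probability at least of order $\frac wr\log\frac rw$ at the initial scale. The resulting rate is any $\alpha<(1-\frac1q)(1+\frac1{q^2})$, which is less than one. We weaken the hypothesis to the following, where $c_0>0$ is an absolute constant.

\begin{quote}
\textbf{Single-box criterion} ($d=2$). For one pair $w\geq1$, $r\ge1500w$ and each of the four axis directions, with probability at least $\exp(-c_0r/w)$ some non-shrinking set at one end of a $w\times r$ box evolves inside the box until it eventually reaches the other end.
\end{quote}

\begin{theorem}[Informal main result in the plane]
For $d=2$, the single-box criterion, the criterion of \cite{FIb}, \Pstar{} with some rate $\alpha>0$, and \Pstar{} with rate $\alpha=1$ are all equivalent. The rate $1$ is optimal, and so is the threshold $\exp(-c_0r/w)$ up to the value of $c_0$.
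\end{theorem}

The restriction to $d=2$ in \cite{FIb} is essential to the method. In the plane, a set that has travelled a long way separates some of the boxes on its route, and it then inherits their crossings. For $d\ge3$ it could advance as a thin finger that separates nothing, and such fingers do occur in periodic media \cite{CM14}. Our criterion for general $d$ therefore tests what happens to a front that enters a cube.

\begin{quote}
\textbf{Cube criterion} ($d\geq2$). On one scale $L$, with probability at least $1-p_d$, every expanding set that arrives from far away in a given cube of size $L$ covers the doubled cube within a fixed time, up to holes of diameter $L$. In addition, for one large $n$, with probability more than $e^{-n}$ some non-shrinking set in the cube travels the distance $2nL$.
\end{quote}

\begin{theorem}[Informal main result in any dimension]
For every $d\geq2$, the cube criterion implies \Pstar{} with rate $\alpha=1$. It is equivalent to a uniform version of \Pstar{} that applies to all non-shrinking initial sets.
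\end{theorem}

To verify the cube criterion we prove a deterministic result that excludes fingers (Proposition~\ref{prop_finger}). It yields the following extension of \cite[Theorem~1.3]{FIb} to all dimensions. That Poisson obstacles should satisfy \Pstar{} for $d\ge3$ is stated as an expectation in the introduction of \cite{FIa}.

\begin{theorem}[Poisson obstacles]\label{thm_poisson}
For $d\geq2$ there are $\rho_0,C_0>0$, depending only on $d$, with the following property. Let $\{X_i\}$ be a Poisson process in $\R^d$ of intensity $\rho\in(0,\rho_0]$, let $\varphi\colon[0,\infty)\to\R$ be Lipschitz and vanish on $[1,\infty)$, and let
\begin{equation}\label{eq_poisson}
a\equiv1,\qquad F(x)=F_{uni}-\max_i\varphi(|x-X_i|).
\end{equation}
If $F_{uni}\ge C_0\rho^{1/d}$, then \Pstar{} holds with rate $\alpha=1$.
\end{theorem}

Thus the key hypothesis of the quantitative results \cite[Theorems~4.1 and~4.2]{FIa} is satisfied by sparse, possibly impenetrable Poisson obstacles in every dimension.

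\subsection{Structure of the paper}
Section~\ref{s_lit} reviews earlier work. Section~\ref{s_set} contains the definitions, and Section~\ref{s_main} the precise results and an outline of the proofs. After the preliminaries in Section~\ref{s_pre}, the cube criterion is treated in Sections~\ref{s_lift} and~\ref{s_veff} and the planar criterion in Section~\ref{s_plane}. Section~\ref{s_poisson} excludes fingers and proves Theorem~\ref{thm_poisson}. Section~\ref{s_opt} gives the examples for optimality.

\section{Related literature}\label{s_lit}

The closest work is \cite{FIb}. We take from \cite{FIa,FIb} the framework of stable sets, restricted coefficient fields and effective minimum speeds. Our Lemma~\ref{lem_stitch} is a variant of the stitching lemma of \cite{FIb}, and the proof of Proposition~\ref{prop_suff} adapts the argument with a net of boxes from \cite[Section~7]{FIb}.

\subsection{Minimum speeds and depinning}
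For $a\equiv1$, a pointwise minimum speed follows from the condition $\inf(F^2-(d-1)|\nabla F|)>0$ of Lions and Souganidis \cite{LS05}, used in random media by Armstrong and Cardaliaguet \cite{AC18}. In the plane, $\inf F>0$ gives a minimum speed on large scales \cite{CM14,Fel19}. For $d\geq3$ positivity does not prevent fingers \cite{CM14,GK18}. For planar Poisson obstacles, Courte, Dondl and Ortiz \cite{CDO22} proved that depinning occurs at forces of order $\sqrt\rho$. Bodineau and Teixeira \cite{BT15} gave a ballisticity criterion for discrete interfaces, based on the decay of blocking probabilities.

\subsection{Percolation theory}
Finite-size criteria are classical in percolation, see for example \cite{ACCFR83}. The proof in \cite{FIb} passes through infinitely many scales. We use instead a static renormalization in the manner of Antal and Pisztora \cite{AP96}, from whom we borrow the idea of making detours along the boundaries of bad clusters.

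\subsection{Mean convex sets}
Two known principles lie behind Section~\ref{s_poisson}. First, a monotone flow has a one-sided minimizing property, as shown by White \cite{Whi00} for mean convex flows. Second, a lower bound on the mean curvature of the boundary of a domain gives a linear isoperimetric inequality through the distance function, see \cite{HK78} and \cite[Corollary~4.21]{Psa13}. We prove the versions that we need for viscosity solutions.

\section{Setting and Assumptions}\label{s_set}

We write $B_r(x)$ for open balls and $\Lambda_r(x)=x+[-r,r]^d$, and we omit $x$ if $x=0$. Distances and diameters are Euclidean unless $|\cdot|_\infty$ is indicated.

\subsection{Coefficient fields and set evolutions}
Fix $C_{1A},C_{1F}>0$. Let $\Omega$ be the set of pairs $(A,F)$ on $\R^d\times\mathbb S^{d-1}$ such that $A(x,e)=a(x,e)(\mathrm{Id}-e\otimes e)$ with $a=\sigma^2$, and
\[
\|\sigma\|_{C^{0,1}},\ \|A\|_{C^{0,1}}\le C_{1A},\qquad \|F\|_{C^{0,1}}\leq C_{1F}.
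\]
For a closed set $S$ let $u_S$ be the viscosity solution of
\begin{equation}\label{eq_ls}
\partial_tu-\tr\Big(A\Big(x,\frac{\nabla u}{|\nabla u|}\Big)D^2u\Big)+F\Big(x,\frac{\nabla u}{|\nabla u|}\Big)|\nabla u|=0
\end{equation}
with $u_S(\cdot,0)=\min\{1,\dist(\cdot,S)\}$. It is continuous with values in $[0,1]$. The \emph{evolution} of $S$ is $\RR_t(S)=\{u_S(\cdot,t)\le0\}$. A closed set $S$ is \emph{stable} if $1-\chi_S$ is a stationary supersolution of \eqref{eq_ls}.

For a rectangle $Q\subset\R^2$ and $\delta=\dist(\cdot,Q)$, the \emph{restricted field} $(A,F)_Q$ of \cite[Definition~3.4]{FIb} is
\[
A_Q=\min\{1,3(1-\delta)_+\}^2A,\qquad F_Q=(1-3\delta)_+F-\min\{1,3\delta\}\max\{C_{1F},6C_{1A}\}.
\]
It satisfies the conditions above with larger constants.

\subsection{Assumptions on the probability distribution}
Let $\F(U)$ be the $\sigma$-algebra generated by the values of $(A,F)$ on $U\times\mathbb S^{d-1}$. Throughout, $\Pm$ is a probability measure on $(\Omega,\F(\R^d))$ such that
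\begin{enumerate}[label=(P\arabic*)]
\item $\Pm$ is invariant under translations;
\item $\F(U)$ and $\F(V)$ are independent whenever $\dist(U,V)\geq1$.
\end{enumerate}

\subsection{The effective minimum speed}
As in \cite{FIa}, $X\subset_h\Gamma$ means that every connected component of $\Gamma^c$ that meets $X$ is contained in $\Gamma+\ov B_h$. For closed $\Gamma$ we also use the stronger relation
\[
X\prec_h\Gamma\quad:\Longleftrightarrow\quad\text{every component of $\Gamma^c$ that meets $X$ has diameter at most $h$.}
\]
It implies $X\subset_h\Gamma$ and $X\subset\Gamma+\ov B_h$, and it persists when $\Gamma$ is enlarged. A set is \emph{$h$-fat} if it is a union of closed balls of radius $h$.

\medskip\noindent\Pstar{} \textbf{Almost guaranteed effective minimum speed with rate $\alpha$.}
There are $h_0\geq1$ and $\vmin,c_s,c_\F,c,C>0$, and events $E_h(M)$ for $h\ge h_0$ and $M\subset\R^d$, such that
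\begin{equation}\label{eq_prob}
\Pm[E_h(M)]\geq1-C\Big(1+\frac{\diam M}h\Big)^d\exp(-ch^\alpha)
\end{equation}
and the following hold.
\begin{enumerate}[label=($*$\roman*)]
\item\label{s1} $E_h(M)\in\F(M+\ov B_{c_\F h})$.
\item\label{s2} $E_h(M_1)\supset E_h(M_2)$ if $M_1\subset M_2$.
\item\label{s3} For every field in $E_h(M)$ and every $h$-fat $S$ with $\partial S\subset M$ there is a stable set $S_h$ with
\begin{gather}
\{\dist(\cdot,S^c)\geq c_s\vmax h\}\subset S_h\subset S,\qquad S\subset_h\RR_{c_sh}(S_h),\label{eq_approx}\\
(\RR_t(S_h)\cap M)+\ov B_h\subset_h\RR_{t+h/\vmin}(S_h)\quad\text{for all }t\geq0.\label{eq_speed}
\end{gather}
\end{enumerate}
Here $\vmax$ is the constant from Lemma~\ref{lem_basic}(b). We say that the \emph{uniform version} \Pplus{} holds if in addition:
\begin{enumerate}[label=($*$\roman*),start=4]
\item\label{s4} For every field in $E_h(M)$, every stable $S$, every $t\geq0$ and every $x\in\RR_t(S)\cap M$ with $\dist(x,S)\geq2h$, we have $\ov B_h(x)\prec_h\RR_{t+h/\vmin}(S)$.
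\end{enumerate}

\subsection{The criteria}
Let first $d=2$ and $Q=[0,w]\times[-w,r]$. Let $E^\uparrow_{w,r,T}$ be the event that, for the field $(A,F)_Q$, some stable set $\Sigma\subset[0,w]\times[-w,0]$ satisfies $\RR_T(\Sigma)\cap([0,w]\times\{r\})\ne\emptyset$. Put $E^\uparrow_{w,r}=\bigcup_TE^\uparrow_{w,r,T}$. The events for the directions $\rightarrow,\downarrow,\leftarrow$ are defined with the rotated boxes.

\medskip\noindent\Pbox{} \textbf{Single-box criterion.} There are $w\geq1$ and $r\geq1500w$ such that each of $E^\uparrow_{w,r},E^\rightarrow_{w,r},E^\downarrow_{w,r},E^\leftarrow_{w,r}$ has probability at least $\exp(-c_0r/w)$.

\medskip\noindent\PFI{} \textbf{The box criterion of \cite{FIb}.} There are $v_0,c_w>0$ and $q>1$ such that, with $w(r)=(r/c_w)^{1/q}$, the four events $E_{w(r),r,r/v_0}$ have probability at least $1-p_0$ for all $r\in[r_0,r_1)$. Here $w(r_1)=r_0+2w(r_0)$, and $r_0,p_0$ satisfy, with $k_0=\lfloor r_0/(12q\,w(r_0))\rfloor$,
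\[
r_0\ge\max\big\{3^qc_w,(24q)^{\frac q{q-1}}c_w^{-\frac1{q-1}}\big\},\qquad p_0<\min\big\{(6k_0^q)^{-\frac1{k_0-1}},e^{-2q/k_0}\big\}.
\]

\begin{definition}
Let $d\geq2$. A field is \emph{$(L,T)$-spreading at $x$} if for every stable $S$ with $S\cap\Lambda_{4L}(x)=\emptyset$ and every $t\ge0$,
\[
\RR_t(S)\cap\Lambda_L(x)\neq\emptyset\quad\Longrightarrow\quad\Lambda_{2L}(x)\prec_L\RR_{t+T}(S).
\]
An \emph{$(L,T)$-seed at $x$} is a stable set $\Sigma\subset\Lambda_L(x)$ such that $\RR_T(\Sigma)$ meets $\partial\Lambda_{5L}(x)$.
\end{definition}

\noindent\Pcube{} \textbf{Cube criterion.} There are $L\geq1$, $T>0$ and an integer $n\geq n_d$ such that:
\begin{enumerate}[label=(C\arabic*)]
\item\label{c1} There is $G\in\F(\Lambda_{10L})$ with $\Pm[G]\geq1-p_d$ such that every field in $G$ is $(L,T)$-spreading at $0$.
\item\label{c2} With probability greater than $e^{-n}$, the evolution of some stable set $\Sigma\subset\Lambda_L$ eventually meets $\partial\Lambda_{2nL}$.
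\end{enumerate}
The crossing events and the event in \ref{c2} are measurable by Lemma~\ref{lem_meas}. The constants, which we have not tried to optimize, are
\[
n_d=2\cdot5^d,\qquad p_d=\exp(-12d\cdot17^d),\qquad c_0=10^{-8}p_2.
\]

\section{Main Results and the Strategy for the Proofs}\label{s_main}

\subsection{The main results}

\begin{theorem}[Any dimension]\label{thm_cube}
Let $d\geq2$ and assume \textup{(P1)} and \textup{(P2)}. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item \Pcube;
\item \Pplus{} with some rate $\alpha>0$;
\item \Pplus{} with rate $\alpha=1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[The plane]\label{thm_plane}
Let $d=2$ and assume \textup{(P1)} and \textup{(P2)}. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item \Pbox;
\item \PFI;
\item \Pstar{} with some rate $\alpha>0$;
\item \Pplus, and hence \Pstar, with rate $\alpha=1$.
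\end{enumerate}
\end{theorem}

The implication (b)$\Rightarrow$(c) in Theorem~\ref{thm_plane} is \cite[Theorem~4.1]{FIb}. We do not use it for any other implication.

\begin{theorem}[Environments with rare defects]\label{thm_pinch}
Let $d\geq2$ and $0<F_-\leq F_+<\frac d{d-1}F_-$. There is $R_0=R_0(d,F_-,F_+)$ such that \textup{(P1)}, \textup{(P2)} and
\[
\Pm\big[a=1\text{ and }F_-\le F\le F_+\text{ on }\Lambda_{R_0}\times\mathbb S^{d-1}\big]\geq1-p_d
\]
imply \Pplus{} with rate $\alpha=1$.
\end{theorem}

\begin{theorem}[Optimality]\label{thm_opt}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $d\geq2$, $\rho>0$ and $\varphi>F_{uni}+2(d-1)$ on $[0,\frac34]$. Then the environment \eqref{eq_poisson} does not satisfy \Pstar{} with any rate $\alpha>1$.
\item There are $C>0$ and a planar environment satisfying \textup{(P1)} and \textup{(P2)} for which \Pstar{} fails with every rate, although all four events $E_{w,r}$ have probability at least $\exp(-Cr/w)$ for all $r\ge w\geq1$.
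\end{enumerate}
\end{theorem}

\begin{remark}
Two questions are left open for $d\geq3$. We prove that \Pcube{} is necessary for \Pplus, but not that it is necessary for \Pstar, which constrains only the evolutions of the particular sets $S_h$. We also do not claim that the exponent $1/d$ in Theorem~\ref{thm_poisson} is optimal.
\end{remark}

\subsection{Strategy of the proofs}
Tile space by cubes of side $2L$ and call a cube good if the field is spreading there. Up to a probability $e^{-ch}$, every segment of length of order $h$ near the origin is enclosed by a thin connected shell of $O(h)$ good cubes. A front that reaches one end of the segment must have crossed this shell. It then covers the shell in time $O(h)$ and so encloses the other end. This lifts \ref{c1} to all scales. A Peierls argument based on \ref{c2} produces stable sets that are never pinned, and the same shells turn these into seeds on all scales. The sets $S_h$ are then assembled from seeds.

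In the plane, a crossing of the long box passes through about $r/w$ independent pieces. If the crossing has probability $\exp(-c_0r/w)$, then one of the pieces can be passed with probability $1-O(c_0)$. Such a piece need not contain a stable set, but it transmits any stable set that cuts through it. This is enough for \ref{c1}.

Fingers are excluded by comparing two isoperimetric bounds. Up to boundary terms, a region swept out by stable sets has perimeter at most $F_+$ times its volume. If the evolution fails for a long time to contain a ball of radius slightly above $(d-1)/F_-$, then this ratio is at least about $\frac d{d-1}F_-$. The boundary terms can make up the difference only if the volume grows exponentially with the radius, which is impossible in $\R^d$.

\section{Preliminaries}\label{s_pre}

\subsection{Known properties of the evolution}
The next lemma collects results from \cite[Section~5 and Appendix~A]{FIa}; see also \cite{Gig06} and \cite[Section~5]{FIb}. It applies to restricted fields as well, and so do Lemmas~\ref{lem_path}--\ref{lem_fill}.

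\begin{lemma}\label{lem_basic}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\RR_{t+s}=\RR_t\circ\RR_s$, and $S\subset S'$ implies $\RR_t(S)\subset\RR_t(S')$.
\item For $\delta>0$ there is $v_\delta>0$, depending only on $\delta,d,C_{1A},C_{1F}$, with $\RR_t(S)\subset S+\ov B_{\delta+tv_\delta}$. We put $\vmax=v_1$.
\item If $S$ is stable, then the sets $\RR_t(S)$ are stable, nondecreasing in $t$, and continuous in $t$ for the Hausdorff distance. Locally finite unions of stable sets are stable.
\item $1-\chi_{\RR_t(S)}(x)$ is a supersolution of \eqref{eq_ls}, and $\chi_{\{u_S\geq\varepsilon\}}$ is a subsolution for every $\varepsilon$.
\item The comparison principle holds on $U\times(0,T)$ for bounded open $U$. Lower relaxed limits of bounded supersolutions are supersolutions if the coefficients converge locally uniformly.
\item Let $d=2$, let $\Sigma\subset Q$ be stable for $(A,F)_Q$, and let $K_t$ be its evolution for $(A,F)_Q$. Then $K_t\subset Q+\ov B_{2/3}$. For the field $(A,F)$, the set $\Sigma$ is stable, $1-\chi_{K_t}$ is a supersolution, and $K_t\subset\RR_t(\Sigma)$.
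\end{enumerate}
\end{lemma}

\subsection{Properties of stable sets}

\begin{lemma}[No jumps]\label{lem_path}
Let $S$ be stable and $x\in\RR_t(S)$. For every $\eta>0$ there is a path from $x$ to $S$ in $\RR_t(S)+\ov B_\eta$. Hence, if every path from $x$ to $S$ meets a compact set $X$, then $\RR_t(S)$ meets $X$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_basic}(b) there are times $0=t_0\le\dots\le t_m=t$ with $\RR_{t_i}(S)\subset\RR_{t_{i-1}}(S)+\ov B_\eta$. Starting from $x_m=x$, choose $x_{i-1}\in\RR_{t_{i-1}}(S)$ with $|x_i-x_{i-1}|\leq\eta$, and join these points by segments. If $\RR_t(S)\cap X=\emptyset$, then this path avoids $X$ for $\eta<\dist(X,\RR_t(S))$.
\end{proof}

\begin{lemma}[Stitching]\label{lem_stitch}
Let $\Gamma$ be stable for $(A,F)$ and let $U$ be bounded and open. Let $K_t$ be the evolution of a stable set for some, possibly different, field, and suppose that $1-\chi_{K_t}$ is a supersolution for $(A,F)$ in $U\times(0,T)$. If $K_0\cap U\subset\Gamma$ and $K_T\cap\partial U\subset\Gamma$, then $K_T\cap U\subset\RR_T(\Gamma)$.
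\end{lemma}

\begin{proof}
Since $\Gamma$ is stable, $u_\Gamma$ vanishes on $\Gamma$ at all times. Therefore $u_\Gamma\le1-\chi_{K_t}$ on the parabolic boundary of $U\times(0,T)$. Comparison gives $K_t\cap U\subset\RR_t(\Gamma)$ for $t<T$, and Hausdorff continuity gives the claim for $t=T$.
\end{proof}

\begin{lemma}[Locality]\label{lem_local}
Let two fields agree on a bounded open set $U$, and let $\Sigma\subset U$ be stable for one of them. Then $\Sigma$ is stable for both. The two evolutions coincide up to and including the first time at which one of them meets $\partial U$.
\end{lemma}

\begin{proof}
Stability is a condition at the points of $\Sigma$ only. By Lemma~\ref{lem_path}, both evolutions stay in $U$ before the time in question. Lemma~\ref{lem_stitch} with $\Gamma=\Sigma$ shows that each contains the other. The final time is included by continuity.
\end{proof}

For a compact set $K$, let $\fil K$ be the complement of the unbounded component of $K^c$. It lies in the convex hull of $K$, and $\partial\fil K\subset K$. If $K$ is connected, then so is $\partial\fil K$. Indeed, $\partial\fil K$ is the intersection of the closed connected sets $\fil K$ and $\ov{(\fil K)^c}$, which cover $\R^d$, and $\R^d$ is unicoherent \cite[\S57]{Kur68}.

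\begin{lemma}[Filling holes]\label{lem_fill}
Let $K$ be stable. Every closed set $K'\supset K$ with $\partial K'\subset K$ is stable. If $K$ is compact, then $\fil K$ is stable and $\RR_t(\fil K)\subset\fil K\cup\RR_t(K)$.
\end{lemma}

\begin{proof}
A test function that touches $1-\chi_{K'}$ from below at a point of $\partial K'$ also touches $1-\chi_K$ from below there. At all other points $1-\chi_{K'}$ is locally constant. For the last claim, use Lemma~\ref{lem_stitch} with $\Gamma=K$ and $U=B_R\setminus\fil K$, where $B_R\supset\RR_t(\fil K)$.
\end{proof}

\subsection{Propagation along connected sets of cubes}
Given $L$, we attach to each \emph{site} $z\in\Z^d$ the point $x_z=2Lz$ and the cube $Q_z=\Lambda_L(x_z)$, and we write $Q_Z=\bigcup_{z\in Z}Q_z$. Two sites are \emph{neighbors} if $|z-z'|_\infty=1$. Connectedness of sets of sites refers to this relation.

\begin{lemma}\label{lem_prop}
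Let $Z\subset\Z^d$ be finite and connected, and let the field be $(L,T)$-spreading at $x_z$ for all $z\in Z$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $S$ is stable and avoids $\Lambda_{4L}(x_z)$ for all $z\in Z$, and $\RR_t(S)$ meets $Q_Z$, then $Q_Z\prec_L\RR_{t+|Z|T}(S)$.
\item If $\Sigma$ is an $(L,T)$-seed at $x_{z_0}$ and $Z\supset\{z:|z-z_0|_\infty\le3\}$, then $Q_Z\prec_{10\sqrt dL}\RR_{(|Z|+1)T}(\Sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $Q_z$ with $z\in Z$ is met at time $s$, and let $z'$ be a neighbor of $z$. Then $x_{z'}\in\Lambda_{2L}(x_z)\subset\RR_{s+T}(S)+\ov B_L$, so $Q_{z'}$ is met at time $s+T$. All cubes of $Z$ are therefore met at time $t+(|Z|-1)T$, and one more step gives the claim.

(b) The set $Z'=\{z\in Z:|z-z_0|_\infty\geq3\}$ is connected, and $Q_{Z'}\supset\partial\Lambda_{5L}(x_{z_0})$. Part (a) applies to $Z'$ with $S=\Sigma$ and $t=T$. A connected set that meets $Q_Z$ but not $Q_{Z'}$ lies in $\Lambda_{5L}(x_{z_0})$, whose diameter is $10\sqrt dL$.
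\end{proof}

\subsection{Measurability}
By the Arzel\`a--Ascoli theorem, $\Omega$ is compact for locally uniform convergence. For $E\subset\Omega$ and $D\subset\R^d$, let $E|_D$ be the set of all fields in $\Omega$ that agree on $D$ with some field in $E$.

\begin{lemma}\label{lem_meas}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $E$ is closed and $D$ is compact, then $E|_D\in\F(D)$.
\item Let $X,Y$ be compact. The event that some stable $\Sigma\subset X$ satisfies $\RR_T(\Sigma)\cap Y\ne\emptyset$ is closed. This remains true if stability and evolution refer to $(A,F)_Q$.
\item If $X\subset\inn\Lambda_R$ and $Y=\partial\Lambda_R$, the first event in \textup{(b)} belongs to $\F(\Lambda_R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The restrictions of the fields in $E$ form a compact subset of $C(D\times\mathbb S^{d-1})$. The Borel $\sigma$-algebra of this space is generated by the point evaluations.

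(b) Take a convergent sequence of fields in the event, with evolutions $\RR^k$, stable sets $\Sigma_k$ and points $y_k\in\RR^k_T(\Sigma_k)\cap Y$. Along a subsequence, $\Sigma_k\to\Sigma$ in the Hausdorff distance and $y_k\to y$. By Lemma~\ref{lem_basic}(e), $\Sigma$ is stable for the limit field, and the lower relaxed limit $u$ of $1-\chi_{\RR^k_t(\Sigma_k)}$ is a supersolution. By Lemma~\ref{lem_basic}(b), $u(\cdot,0)\geq1-\chi_\Sigma$, and $u=1$ outside a large ball for $t\le T+1$. Comparison gives $u_\Sigma(y,T)\le u(y,T)=0$. The restricted fields converge too, so the same proof applies to them.

(c) By Lemma~\ref{lem_local}, this event $E$ satisfies $E=E|_{\Lambda_R}$.
\end{proof}

\section{Lifting the cube criterion to larger scales}\label{s_lift}

In this section we prove the following.

\begin{proposition}\label{prop_lift}
Assume \Pcube. There are $h_1,c_1,C_1>0$ and, for $h\geq h_1$, events $G_h\in\F(\Lambda_{10h})$ with $\Pm[G_h]\geq1-e^{-c_1h}$, such that every field in $G_h$ is $(h,C_1h)$-spreading at $0$ and has an $(h,C_1h)$-seed at $0$.
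\end{proposition}

\subsection{Shells of good cubes}
Fix $L\geq1$. Suppose that each site is declared \emph{good} or \emph{bad} in such a way that
\begin{equation}\label{eq_bad}
\{z\text{ is bad}\}\in\F(\Lambda_{16L}(x_z)),\qquad\Pm[z\text{ is bad}]\leq p_d.
\end{equation}
A \emph{bad animal} is a finite connected set of sites at least half of which are bad. For all $z$ and $k$,
\begin{equation}\label{eq_animal}
\Pm[z\text{ lies in a bad animal with $k$ sites}]\le9^{dk}\,2^k\,p_d^{\,17^{-d}k/2}\leq e^{-3dk}.
\end{equation}
Indeed, a connected set of $k$ sites containing $z$ is the range of a walk from $z$ with $2k-2$ steps, so there are at most $9^{dk}$ such sets. Each has $2^k$ subsets. A subset with at least $k/2$ sites has at least $17^{-d}k/2$ sites in one residue class modulo $17$. The cubes $\Lambda_{16L}$ around these sites are at mutual distance at least $2L$, so their states are independent.

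\begin{lemma}\label{lem_shell}
Assume \eqref{eq_bad}. There are $c,C>0$ and, for all large $h$, events $\mathcal A_h\in\F(\Lambda_{10h})$ with $\Pm[\mathcal A_h]\geq1-e^{-ch}$ on which the following holds with $\delta=h/(3\sqrt d)$. For all $x,y\in\Lambda_{6h}$ there are a compact set $K$ and a connected set $Z$ of good sites such that
\[
[x,y]\subset K\subset[x,y]+\Lambda_\delta,\qquad\partial K\subset Q_Z,\qquad|Z|\le Ch,
\]
and every cube $Q_z$ with $z\in Z$ meets $\partial K$.
\end{lemma}

\begin{proof}
Let $N=\lfloor\delta/(2L)\rfloor$. Let $\mathcal A_h$ be the event that $\{z:x_z\in\Lambda_{9h}\}$ contains no bad animal with $N$ or more sites. For large $h$, its measurability and the bound on its probability follow from \eqref{eq_bad} and \eqref{eq_animal}.

Let $Z_0$ be the set of sites whose cubes meet $[x,y]$. It is connected and $|Z_0|\le Ch$. Let $Z_1$ be the union of the connected components of the set of bad sites that meet $Z_0$. On $\mathcal A_h$ each of these has fewer than $N$ sites, since otherwise it would contain a connected subset with exactly $N$ sites that meets $Z_0$. Hence $Q_{Z_1}\subset[x,y]+\Lambda_\delta$. The connected set $Z_0\cup Z_1$ either has fewer than $N$ sites or is not a bad animal. Therefore $|Z_1|\leq\max\{N,|Z_0|\}$.

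The set $Y=[x,y]\cup Q_{Z_1}$ is compact and connected, and it contains every bad cube that meets it. Put $K=\fil Y$. This lies in the convex set $[x,y]+\Lambda_\delta$. Each point of $\partial K$ belongs to $Y$ and is a limit of points outside $Y$. So it lies in a cube that meets $Y$ without being contained in $Y$, and this cube is good. Let $Z$ consist of the good sites whose cubes meet $\partial K$. These cubes cover the connected set $\partial K$, so $Z$ is connected. Finally, $|Z|\le|Z_0|+3^d|Z_1|$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_lift}}
Let $L,T,n,G$ be as in \Pcube. In Steps 1 and 2, a site $z$ is good if the translate of $G$ to $x_z$ occurs. Then \eqref{eq_bad} holds.

\smallskip
\underline{Step 1: Spreading on the scale $h$.}
Let $h$ be large, take a field in $\mathcal A_h$, and let $S$ be stable with $S\cap\Lambda_{4h}=\emptyset$. Put $T_h=CTh$, with $C$ from Lemma~\ref{lem_shell}. Let $H_s(y)$ be the component of $y$ in $\RR_s(S)^c$, or the empty set if $y\in\RR_s(S)$. We claim that
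\begin{equation}\label{eq_claim}
x,y\in\Lambda_{3h},\quad x\in\RR_t(S)\qquad\Longrightarrow\qquad H_{t+T_h}(y)\subset[x,y]+\Lambda_\delta.
\end{equation}
Take $K$ and $Z$ from Lemma~\ref{lem_shell}. The set $K$ and the cubes $\Lambda_{4L}(x_z)$, $z\in Z$, lie in $\Lambda_{3h+\delta+5L}\subset\Lambda_{4h}$, so they avoid $S$. As $x\in K$, Lemma~\ref{lem_path} shows that $\RR_t(S)$ meets $\partial K\subset Q_Z$. Lemma~\ref{lem_prop}(a) then gives $\partial K\prec_L\RR_{t+T_h}(S)$. If $H_{t+T_h}(y)$ meets $\partial K$, it lies in $\ov B_L(y)\subset\Lambda_\delta(y)$. Otherwise it lies in $K$. This proves \eqref{eq_claim}.

Now let $x\in\RR_t(S)\cap\Lambda_h$ and $y\in\Lambda_{2h}$. There is $x'\in\RR_{t+T_h}(S)$ with $|x'-y|\le\sqrt d\,\delta=h/3$. To see this when $y\notin\RR_{t+T_h}(S)$, follow the ray from $y$ in the direction $y-x$ until it leaves $H_{t+T_h}(y)$, and use \eqref{eq_claim}. Applying \eqref{eq_claim} to $x'$ and $y$, we get $\diam H_{t+2T_h}(y)\le3\sqrt d\,\delta=h$. So every field in $\mathcal A_h$ is $(h,2T_h)$-spreading at $0$.

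\smallskip
\underline{Step 2: Some bounded stable set is never pinned.}
Suppose that $\Sigma\subset\Lambda_L$ is stable and that its evolution meets $\partial\Lambda_{2nL}$ but remains bounded. Let $Z$ consist of the sites with $|z|_\infty\le2$ and of all sites whose cubes are met at some time. Then $Z$ is finite. Each $\RR_t(\Sigma)$ lies in the interior of $Q_Z$, so $Q_Z$ is connected by Lemma~\ref{lem_path}.

Let $K=\fil Q_Z$, let $Z'$ be the set of $z\in Z$ whose cubes meet $\partial K$, and put $k=|Z'|$. These cubes cover the connected set $\partial K$. Hence $Z'$ is connected, and $\partial K$ and $K$ have $|\cdot|_\infty$-diameter at most $2Lk$. Since $K$ contains $0$ and meets $\partial\Lambda_{2nL}$, we find that $k\geq n$ and that $|z|_\infty\le k$ for all $z\in Z'$.

Every point of $\partial K$ also lies in the cube of a site outside $Z$. So each $z\in Z'$ has a neighbor whose cube is never met. If $|z|_\infty\geq3$, then $Q_z$ is met and $\Sigma$ avoids $\Lambda_{4L}(x_z)$, so $z$ must be bad by the proof of Lemma~\ref{lem_prop}(a). As $k\geq2\cdot5^d$, the set $Z'$ is a bad animal. By \eqref{eq_animal}, a bad animal with these properties exists with probability at most
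\[
\sum_{k\geq n}(2k+1)^de^{-3dk}\leq\sum_{k\geq n}e^{-dk}\le e^{-n}.
\]
By \ref{c2}, there is thus an event of positive probability on which some stable subset of $\Lambda_L$ has an unbounded evolution. Assumptions (P1) and (P2) imply ergodicity, so almost surely some $\Z^d$-translate of this event occurs. With Lemma~\ref{lem_path} we conclude that
\begin{equation}\label{eq_seed}
\lim_{L'\to\infty}\ \lim_{T'\to\infty}\Pm[\text{there is an $(L',T')$-seed at }0]=1.
\end{equation}
The event in \eqref{eq_seed} belongs to $\F(\Lambda_{5L'})$ by Lemma~\ref{lem_meas}(c).

\smallskip
\underline{Step 3: Seeds on the scale $h$.}
We now use the grid of a larger scale $L'$, and a time $T'\geq2T_{L'}$. Call $z$ good if there is an $(L',T')$-seed at $x_z$ and the event $\mathcal A_{L'}$ of Step~1 occurs at $x_{z'}$ for all $z'$ with $|z'-z|_\infty\leq3$. By Step~1 and \eqref{eq_seed}, we can fix $L'$ and $T'$ such that \eqref{eq_bad} holds with $L'$ in place of $L$. Let $\mathcal A_h'$ be the resulting event of Lemma~\ref{lem_shell}.

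On $\mathcal A'_h$, take $K$ and $Z$ for the segment $[0,6he_1]$. The set $\partial K$ contains a point $-s_1e_1$ with $0\le s_1\le\delta$ and a point $s_2e_1$ with $s_2\geq6h$. Choose $z_0\in Z$ with $-s_1e_1\in Q_{z_0}$, and let $\Sigma$ be a seed at $x_{z_0}$. For large $h$ we have $\Sigma\subset\Lambda_h$. Apply Lemma~\ref{lem_prop}(b) to $Z\cup\{z:|z-z_0|_\infty\le3\}$. It shows that the evolution of $\Sigma$ comes within $10\sqrt dL'$ of $s_2e_1$ by the time $(Ch+7^d+1)T'$. For large $h$ it has then met $\partial\Lambda_{5h}$, by Lemma~\ref{lem_path}. The event $G_h=\mathcal A_h\cap\mathcal A'_h$ therefore has the required properties.\qed

\section{Establishing an almost guaranteed effective minimum speed}\label{s_veff}

\subsection{The cube criterion is sufficient}

\begin{proof}[Proof of \textup{(a)}$\Rightarrow$\textup{(c)} in Theorem~\ref{thm_cube}]
Let $h$ be large. We use the grid of scale $\ell=h/(10\sqrt d)$, so that $Q_z\subset\ov B_{h/10}(x_z)$. The number of cubes that meet a ball of radius $5h$ is bounded in terms of $d$. So there is $\tau>0$, independent of $h$, with $(|Z|+1)C_1\ell\le\tau h$ for every such set $Z$ of cubes. Put $\kappa=5+\tau\vmax$ and define
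\[
E_h(M)=\bigcap_{z\,:\,x_z\in M+\ov B_{(\kappa+9)h}}\{\text{the translate of $G_\ell$ to $x_z$ occurs}\}.
\]
Proposition~\ref{prop_lift} gives \eqref{eq_prob} with $\alpha=1$ and \ref{s1} with $c_\F=\kappa+10$, and \ref{s2} is clear. Set $\vmin=1/\tau$ and $c_s=\max\{\tau,(\kappa+1)/\vmax\}$, and fix a field in $E_h(M)$.

\smallskip
\underline{Step 1: Property \ref{s4}.}
Let $Z$ be the set of sites whose cubes meet $\ov B_h(x)$. The cubes $\Lambda_{4\ell}(x_z)$, $z\in Z$, lie in $\ov B_{3h/2}(x)$ and so avoid $S$. Lemma~\ref{lem_prop}(a) gives $\ov B_h(x)\prec_h\RR_{t+\tau h}(S)$.

\smallskip
\underline{Step 2: The stable approximation.}
For $x_z\in M+\ov B_{(\kappa+3)h}$ let $\Sigma_z\subset Q_z$ be an $(\ell,C_1\ell)$-seed, and let $\Gamma_z=\fil\RR_{\tau h}(\Sigma_z)$. This set is stable by Lemma~\ref{lem_fill}. Lemmas~\ref{lem_prop}(b) and~\ref{lem_basic}(b) give
\begin{equation}\label{eq_gamma}
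\ov B_{5h}(x_z)\prec_h\RR_{\tau h}(\Sigma_z),\qquad\ov B_{5h}(x_z)\subset\Gamma_z\subset\ov B_{\kappa h}(x_z).
\end{equation}
Let $S\ne\R^d$ be $h$-fat with $\partial S\subset M$; the case $S=\R^d$ is trivial. Write $\varrho=\dist(\cdot,S^c)$ and
\[
D=\{\varrho\geq(\kappa+1)h\},\qquad I=\{z:Q_z\subset S,\ \varrho(x_z)\le(\kappa+3)h\}.
\]
For $z\in I$ the point $x_z$ is within $(\kappa+3)h$ of $\partial S$, so \eqref{eq_gamma} applies. Define
\[
S'=\bigcup_{z\in I}\Sigma_z\ \cup\bigcup_{z\in I,\ \varrho(x_z)>\kappa h}\Gamma_z,\qquad S_h=D\cup S'.
\]
Then $D\subset S_h\subset S$, which gives the first part of \eqref{eq_approx}. If $y\in\partial D$ and $y\in Q_z$, then $|\varrho(x_z)-(\kappa+1)h|\le h/10$, so $y\in\Gamma_z\subset S'$. Hence $\partial S_h\subset S'$. Since $S'$ is stable, so is $S_h$ by Lemma~\ref{lem_fill}.

Next we show that
\begin{equation}\label{eq_env}
S+\ov B_{3h}\prec_h\RR_{\tau h}(S_h),
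\end{equation}
which implies the second part of \eqref{eq_approx}. Let $y\in(S+\ov B_{3h})\setminus D$. Choose $y'\in S$ with $|y-y'|\le3h$, taking $y'=y$ if $y\in S$. In either case $\varrho(y')\le(\kappa+1)h$. The point $y'$ lies in a closed ball of radius $h$ contained in $S$. Let $Q_z$ contain the center of this ball. Then $z\in I$ and $y\in\ov B_{5h}(x_z)$. As $\Sigma_z\subset S_h$, \eqref{eq_gamma} yields $\{y\}\prec_h\RR_{\tau h}(S_h)$.

\smallskip
\underline{Step 3: The speed.}
Let $x\in\RR_t(S_h)\cap M$. If $\dist(x,S_h)\geq2h$, then $\ov B_h(x)\prec_h\RR_{t+\tau h}(S_h)$ by Step~1. Otherwise $\ov B_h(x)\subset S+\ov B_{3h}$, and the same conclusion follows from \eqref{eq_env}. This proves \eqref{eq_speed}.
\end{proof}

\begin{remark}\label{rem_range}
Independence was used only in \eqref{eq_animal}, for sets at distance at least $2$, and for ergodicity. The implication just proved is therefore also valid for range of dependence $2$.
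\end{remark}

\subsection{The cube criterion is necessary}

\begin{lemma}\label{lem_ball}
Assume \Pstar. For an integer $k\geq1$ put $\tau_k=c_s+(k-1)/\vmin$ and $\kappa_k=2+\tau_k\vmax$. For $h\ge h_0$ and every field in $E_h(\ov B_{kh}(x))$ there is a stable set $\Sigma\subset\ov B_h(x)$ with
\[
\ov B_{kh}(x)\subset\fil\RR_{\tau_kh}(\Sigma)\subset\ov B_{\kappa_kh}(x).
\]
\end{lemma}

\begin{proof}
Let $\Sigma=S_h$ for $S=\ov B_h(x)$. The second inclusion follows from Lemma~\ref{lem_basic}(b). For compact $\Gamma$, the relation $X\subset_h\Gamma$ implies $X\subset\fil\Gamma$. So \eqref{eq_approx} gives $\ov B_{jh}(x)\subset\fil\RR_{\tau_jh}(\Sigma)$ for $j=1$. Suppose that this holds for some $j<k$, and let $y\in\ov B_{(j+1)h}(x)$ lie outside $\fil\RR_{\tau_jh}(\Sigma)$. The radial segment from $y$ to $\ov B_{jh}(x)$ has length at most $h$ and meets $\RR_{\tau_jh}(\Sigma)$. By \eqref{eq_speed}, $y\in\fil\RR_{\tau_{j+1}h}(\Sigma)$. The claim follows by induction.
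\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm_cube}]
It remains to prove (b)$\Rightarrow$(a). Let $L=mh$ with a fixed integer $m\geq\max\{2,c_\F\}$, and let $G=E_h(\Lambda_{3L})\in\F(\Lambda_{10L})$. Take a field in $G$, a stable $S$ that avoids $\Lambda_{4L}$, and points $x\in\RR_t(S)\cap\Lambda_L$ and $y\in\Lambda_{2L}$. Property \ref{s4} applies at all points of $\Lambda_{3L}$.

If $|y-x|>h$, let $e$ be the direction of $y-x$. By \ref{s4}, $\RR_{t+h/\vmin}(S)$ contains a point $x+se$ with $s\in[h,2h]$. This point lies on $[x,y]$ or within $h$ of $y$. After at most $3\sqrt d\,m$ such steps the evolution comes within $h$ of $y$. One more application of \ref{s4} gives $\{y\}\prec_h\RR_{t+T}(S)$ with $T=(3\sqrt d\,m+1)h/\vmin$. So the field is $(L,T)$-spreading at $0$.

By Lemmas~\ref{lem_ball} and~\ref{lem_path}, the event in \ref{c2} with $n=n_d$ contains $E_h(\ov B_{2nL})$. By \eqref{eq_prob}, the probabilities of this event and of $G$ tend to $1$ as $h\to\infty$.
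\end{proof}

\section{A single box is sufficient and necessary in the plane}\label{s_plane}

Let $d=2$. Following \cite{FIb}, we say that a closed set \emph{cuts a rectangle horizontally} if it meets every path in the rectangle from the bottom to the top. Vertical cuts are defined with paths from left to right. We use that a path of the first kind always meets a path of the second kind.

\subsection{Sufficiency}

\begin{lemma}[Transmission]\label{lem_trans}
Assume \Pbox{} and put $\ell=w+2$ and $D=[0,\ell]\times[0,28\ell]$. There are $T>0$ and an event in $\F(D)$ of probability at least $1-348c_0$ on which the following holds. If a stable set $\Gamma$ cuts $[0,\ell]\times[0,3\ell]$ horizontally, then $\RR_T(\Gamma)$ cuts $[0,\ell]\times[3\ell,27\ell]$ vertically. The rotated statements hold for the other three directions.
\end{lemma}

\begin{proof}
Choose $T$ such that the closed event $E=E^\uparrow_{w,r,T}$ has probability at least $\exp(-2c_0r/w)$. Let $m=\lfloor r/(29\ell)\rfloor\geq r/(174w)$ and
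\[
D_j=D+(-1,\ell+29\ell j),\qquad0\le j<m.
\]
The events $E|_{D_j}$ contain $E$, and they are independent by Lemma~\ref{lem_meas}(a). So one of them has probability at least $\Pm[E]^{1/m}\geq1-348c_0$. Translate it so that $D_j$ becomes $D$.

A field $(A,F)$ in the translated event agrees on $D$ with a field for which the translated long box is crossed by time $T$. Let $K_s$ be the restricted evolution that makes this crossing. By Lemma~\ref{lem_basic}(f), $K_s\subset[\frac13,\ell-\frac13]\times\R$, and $1-\chi_{K_s}$ is a supersolution for $(A,F)$ in $\inn D$. Moreover $K_0\subset\{x_2<0\}$, and $K_T$ reaches the height $28\ell$. Let $s_0\le T$ be the first time at which $K_s$ reaches the height $27\ell$. Then $K_{s_0}\subset\{x_2\le27\ell\}$ by continuity. The paths of Lemma~\ref{lem_path}, with $\eta\to0$, show that $K_{s_0}$ cuts $[0,\ell]\times[3\ell,27\ell]$ vertically.

Let $U$ be the union of the components of $(\inn D)\setminus\Gamma$ that meet $\{x_2\geq3\ell\}$. A point of $(K_{s_0}\cap\partial U)\setminus\Gamma$ would lie in the relative interior of the bottom side of $D$. It could then be joined to the height $3\ell$ within $D\setminus\Gamma$, contrary to the assumption on $\Gamma$. So $K_{s_0}\cap\partial U\subset\Gamma$, and Lemma~\ref{lem_stitch} gives
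\[
K_{s_0}\cap\{x_2\geq3\ell\}\subset\Gamma\cup(K_{s_0}\cap U)\subset\RR_T(\Gamma).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop_suff}
\Pbox{} implies \Pcube{} with $L=5(w+2)$.
\end{proposition}

\begin{proof}
Let $n=\lfloor r/(2L)\rfloor$. Since $L\le15w$, we have $n\geq50=n_2$ and $n\geq r/(60w)>c_0r/w$. By Lemmas~\ref{lem_basic}(f) and~\ref{lem_path}, the event in \ref{c2} contains $E^\uparrow_{w,r}$. This proves \ref{c2}.

From now on we measure lengths in units of $\ell=w+2$, so that $L=5$. The \emph{cell} $(i,j)$ is $[i,i+1]\times[j,j+1]$. Let $G$ be the event that the conclusion of Lemma~\ref{lem_trans} holds, in all four directions and with a common $T$, for all lattice positions of the rectangle inside $\Lambda_{50}$; more precisely, $G$ is the intersection of the corresponding translated events. Then $\Pm[G]\geq1-4\cdot10^4\cdot348c_0\geq1-p_2$.

On $G$ we have the following rule for stable sets. A horizontal cut of a cell, or of a column of three cells, produces after time $T$ vertical cuts of the column of $24$ cells directly above it and of the one directly below it. In particular each cell of these columns is cut vertically. The same holds with the two coordinates exchanged.

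Let $S$ be stable and avoid $\Lambda_{20}$, and let $\RR_t(S)$ meet a cell in $\Lambda_5$. Consider the $3\times3$ block around a cell, with its two outer rows and two outer columns. We have:
\begin{equation}\label{eq_ring}
\begin{gathered}
\text{every path from the central cell to the boundary of the block}\\
\text{crosses one of these four rectangles in its short direction.}
\end{gathered}
\end{equation}
Suppose that each of the four rectangles around our cell contained a lengthwise crossing that avoids $\RR_t(S)$. By \eqref{eq_ring}, every path from the cell to $S$ would meet one of these crossings, which contradicts Lemma~\ref{lem_path}. Hence $\RR_t(S)$ cuts an outer column horizontally or an outer row vertically. By symmetry we may assume the former. Six applications of the rule give, in turn:
\begin{enumerate}
\item a vertical cut of some cell $(i_0,j_0)$ in $\Lambda_7$;
\item a horizontal cut of the cell $(-13,j_0)$;
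\item a vertical cut of the cell $(-13,-13)$;
\item horizontal cuts of the cells $(i,-13)$ for $-12\le i\le11$;
\item vertical cuts of the columns $[i,i+1]\times[-12,12]$ for $-12\le i\le11$;
\item horizontal cuts of the rows $[-11,13]\times[j,j+1]$ for $-12\le j\le11$.
\end{enumerate}
So no path that avoids $\RR_{t+6T}(S)$ crosses a row or a column of $\Lambda_{11}$ in its short direction. By \eqref{eq_ring}, each component of $\RR_{t+6T}(S)^c$ that meets $\Lambda_{10}$ lies in a $3\times3$ block. Its diameter is at most $3\sqrt2<L$. Every field in $G$ is thus $(L,6T)$-spreading at $0$, which proves \ref{c1}.
\end{proof}

\subsection{Necessity}

\begin{proposition}\label{prop_nec}
Assume \Pstar{} with rate $\alpha$. There are $v_0,w_0,c,C>0$ such that for $r\geq w\geq w_0$ each of the four events $E_{w,r,r/v_0}$ has probability at least $1-C\frac rw\exp(-cw^\alpha)$.
\end{proposition}

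\begin{proof}
We treat $Q=[0,w]\times[-w,r]$; the other directions are identical. Let $\tau=\tau_2$ and $\kappa=\kappa_2$ be as in Lemma~\ref{lem_ball}. Put $h=w/(4\kappa)$ and $y_j=(\frac w2,-\frac w2+jh)$. Let $J$ be the first index for which the height of $y_J$ is at least $r-2h$. Then $(J+1)h\le2r$. The event $\bigcap_{j=0}^JE_h(\ov B_{2h}(y_j))$ has the stated probability. On it, Lemma~\ref{lem_ball} provides stable sets $\Sigma_j\subset\ov B_h(y_j)\subset\inn Q$ with
\[
\ov B_{2h}(y_j)\subset\Gamma_j:=\fil\RR_{\tau h}(\Sigma_j)\subset\ov B_{w/4}(y_j).
\]
In particular $\Sigma_{j+1}\subset\Gamma_j$.

Let $k$ be the first index for which $\RR_{\tau h}(\Sigma_k)$ meets $\partial Q$. It exists because $\Gamma_J$ reaches the height $r$. Only the top side of $Q$ can be met. Write $\widetilde\RR$ for the evolution with the field $(A,F)_Q$. By Lemma~\ref{lem_local}, all $\Sigma_j$ are stable for this field, and $\widetilde\RR_{\tau h}(\Sigma_k)$ contains a point $y$ of the top side. For $j<k$ we have $\Gamma_j=\fil\widetilde\RR_{\tau h}(\Sigma_j)\subset\inn Q$, so that $y\notin\Gamma_j$. Lemma~\ref{lem_fill} gives
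\[
\widetilde\RR_s(\Sigma_{j+1})\subset\widetilde\RR_s(\Gamma_j)\subset\Gamma_j\cup\widetilde\RR_{s+\tau h}(\Sigma_j)\qquad(s\geq0,\ j<k).
\]
By downward induction, $y\in\widetilde\RR_{(k+1)\tau h}(\Sigma_0)$. Since $\Sigma_0\subset[0,w]\times[-w,0]$, the event $E^\uparrow_{w,r,2\tau r}$ occurs. We take $v_0=1/(2\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_plane}]
Proposition~\ref{prop_suff} and Theorem~\ref{thm_cube} give (a)$\Rightarrow$(d), and (d)$\Rightarrow$(c) is trivial. Assume (c). Proposition~\ref{prop_nec} with $r=1500w$ and $w$ large gives (a). It also gives (b), for any $q>1$ and $c_w>0$, with $p_0=\frac12$ and $r_0$ large, because the upper bound imposed on $p_0$ tends to $1$ as $r_0\to\infty$. Finally, (b)$\Rightarrow$(c) is \cite[Theorem~4.1]{FIb}.
\end{proof}

\section{Sparse Poisson obstacles admit an effective minimum speed in every dimension}\label{s_poisson}

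Fix $0<F_-\le F_+<\frac d{d-1}F_-$. This inequality allows us to choose $b_0$ and $b$ with
\[
\frac{d-1}{F_-}<b_0<b<\frac d{F_+}.
\]
Call a field \emph{regular} on a set $X$ if $a=1$ and $F_-\le F\le F_+$ on $X\times\mathbb S^{d-1}$. For a unit vector $\nu$ we write $\Delta_\nu=\Delta-\partial_{\nu\nu}$. We use that a continuous viscosity supersolution of $-\Delta v=\mathrm{const}$ is also a distributional supersolution.

\subsection{Fingers cannot form}

\begin{proposition}\label{prop_finger}
There are $R,T>0$, depending only on $d,F_\pm,b_0,b$, with the following property. Let the field be regular on $B_{R+b+1}$, let $S$ be stable with $S\cap B_{R+1}=\emptyset$, and let $0\in\RR_t(S)$. Then $\RR_{t+T}(S)\supset\ov B_{b_0}(x)$ for some $x\in\ov B_R$.
\end{proposition}

\begin{proof}
Put $\gamma=(1-\frac{b_0}b)(F_--\frac{d-1}b)>0$ and $T=4b/\gamma$. Let $R>2$ and $\Gamma=\RR_t(S)$, and suppose that the conclusion fails. We will derive an upper bound for $R$.

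\smallskip
\underline{Step 1: A lower bound for the perimeter.}
We show that there is an open set $N\supset\Gamma\cap B_R$ such that
\begin{equation}\label{eq_cheeger}
\frac db\int\xi\le\int|\nabla\xi|\qquad\text{for all Lipschitz $\xi\geq0$ with compact support in $N$.}
\end{equation}
Let $u=u_\Gamma$ and $\varrho(x,s)=\dist(x,\{u(\cdot,s)\geq\varepsilon\})$. This function is lower semicontinuous, and $1$-Lipschitz in $x$. We can fix $\varepsilon>0$ such that $\varrho\le b_0$ on $\ov B_R\times[0,T]$. Otherwise, letting $\varepsilon\to0$, compactness would give $x\in\ov B_R$ and $s\le T$ with $\ov B_{b_0}(x)\subset\RR_s(\Gamma)\subset\RR_{t+T}(S)$. The set
\[
N=\{x\in B_R:u(x,s)<\varepsilon\text{ for all }s\in[0,T]\}
\]
is open, and it contains $\Gamma\cap B_R$ because $\Gamma$ is stable. For $x\in B_R$ define
\[
W(x)=\min_{s\in[0,T]}\big(f(\varrho(x,s))+k(s)\big),\qquad f(r)=r-\frac{r^2}{2b},\quad k(s)=b\Big(\frac{2s}T-1\Big)^2.
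\]
Then $W$ is $1$-Lipschitz and $|k'|\le\gamma$. As $0\le f\le b/2$ on $[0,b]$, every minimizer lies in $(0,T)$. We claim that $-\Delta W\geq d/b$ in $N$ in the viscosity sense. Testing this with $\xi$ gives \eqref{eq_cheeger}.

Let $\phi\in C^2$ touch $W$ from below at $x\in N$, with $\phi(x)=W(x)$, and let $s_0$ be a minimizer for $W(x)$. Put $\varrho_0=\varrho(x,s_0)\in(0,b_0]$ and $\lambda=f'(\varrho_0)=1-\varrho_0/b$. Near $(x,s_0)$ the function
\[
\psi(x',s)=f^{-1}\big(\phi(x')-k(s)\big)
\]
is $C^2$ and satisfies $\psi\le\varrho$, with equality at $(x,s_0)$. Choose a unit vector $\nu$ such that $y=x+\varrho_0\nu$ satisfies $u(y,s_0)\geq\varepsilon$. Then $\psi(\cdot,s_0)$ touches $|\cdot-y|$ from below at $x$. Hence, at $(x,s_0)$,
\begin{equation}\label{eq_psi}
\nabla\psi=-\nu,\qquad\partial_{\nu\nu}\psi\le0,\qquad\partial_s\psi\le\frac\gamma\lambda\le F_--\frac{d-1}b.
\end{equation}

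We move the test function to $y$ by the homothety $\Phi(y')=x+\lambda(y'-y)$. Define
\[
\Psi(y',s)=|y'-\Phi(y')|-\psi(\Phi(y'),s)=(1-\lambda)|b\nu+y'-y|-\psi(\Phi(y'),s).
\]
If $(y',s)$ is near $(y,s_0)$ and $u(y',s)\geq\varepsilon$, then $\psi(\Phi(y'),s)\le\varrho(\Phi(y'),s)\le|y'-\Phi(y')|$, so $\Psi(y',s)\geq0$. Also $\Psi(y,s_0)=0$. Thus $1+\Psi$ touches the subsolution $\chi_{\{u\geq\varepsilon\}}$ from above at $(y,s_0)$. There $\nabla\Psi=\nu$, and the field is regular near $y$. We obtain
\[
0\geq\partial_s\Psi-\Delta_\nu\Psi+F_-=-\partial_s\psi-(1-\lambda)\frac{d-1}b+\lambda^2\Delta_\nu\psi+F_-\geq\lambda\frac{d-1}b+\lambda^2\Delta_\nu\psi.
\]
With \eqref{eq_psi} this gives $\lambda\Delta\psi\le-(d-1)/b$. Therefore $\Delta\phi(x)=\lambda\Delta\psi-\frac1b|\nabla\psi|^2\le-d/b$, as claimed.

\smallskip
\underline{Step 2: The distance from a stable set.}
If $K$ is stable, then $d_K=\dist(\cdot,K)$ satisfies
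\begin{equation}\label{eq_dist}
\Delta d_K\le F_+\qquad\text{in }B_R\cap\{0<d_K<1\}.
\end{equation}
Indeed, let $\phi$ touch $d_K$ from below at a point $x$ of this set. Let $y\in K$ be a nearest point and $\nu=(x-y)/|x-y|$. Then $\phi$ also touches $|\cdot-y|$ from below at $x$, so $\nabla\phi(x)=\nu$ and $\partial_{\nu\nu}\phi(x)\le0$. The function $\phi(\cdot+x-y)-\phi(x)$ is nonpositive on $K$ near $y$, so it touches $1-\chi_K$ from below at $y$. Stability gives $\Delta_\nu\phi(x)\le F_+$, and hence $\Delta\phi(x)\le F_+$.

\smallskip
\underline{Step 3: An upper bound for the perimeter.}
Fix $\eta\in(0,\frac14)$ with $(\Gamma+\ov B_{2\eta})\cap\ov B_{R-1}\subset N$. By Lemma~\ref{lem_basic}(b) and (c), there are times $0=t_0<\dots<t_m=t$ such that the functions $d_i=\dist(\cdot,\RR_{t_i}(S))$ satisfy $d_i\le d_{i-1}\le d_i+\eta/2$. Let $\theta$ be smooth and nonincreasing, with $\theta=1$ on $[0,\eta]$ and $\theta=0$ on $[2\eta,\infty)$. Put $g_i=\theta(d_i)$, $g=g_m$ and $\omega_i=g_i-g_{i-1}$. Then $\omega_i\geq0$ is supported in $\{\eta/2\le d_i\le2\eta\}$. Almost everywhere,
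\[
|\nabla g_i|=-\nabla g_i\cdot\nabla d_i,\qquad|\nabla g_{i-1}|\geq-\nabla g_{i-1}\cdot\nabla d_i.
\]
Let $\zeta\geq0$ be Lipschitz with compact support in $B_{R-1}$. Testing \eqref{eq_dist} for $d_i$ with $\zeta\omega_i$, we get
\begin{align*}
\int\zeta\big(|\nabla g_i|-|\nabla g_{i-1}|\big)&\le-\int\zeta\,\nabla\omega_i\cdot\nabla d_i\\
&=-\int\nabla(\zeta\omega_i)\cdot\nabla d_i+\int\omega_i\nabla\zeta\cdot\nabla d_i\le\int\omega_i\big(F_+\zeta+|\nabla\zeta|\big).
\end{align*}
We sum over $i$ and use that $g_0=0$ on $B_{R-1}$. With the product rule this gives
\begin{equation}\label{eq_sweep}
\int|\nabla(\zeta g)|\le F_+\int\zeta g+2\int g|\nabla\zeta|.
\end{equation}

\smallskip
\underline{Step 4: Exponential volume growth.}
By \eqref{eq_cheeger}, $F_+\int\zeta g\le\frac{bF_+}d\int|\nabla(\zeta g)|$. Since $bF_+<d$, this term can be absorbed on the left of \eqref{eq_sweep}. Using \eqref{eq_cheeger} once more, and the Sobolev inequality, we find
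\[
\|\zeta g\|_{L^1}+\|\zeta g\|_{L^{d/(d-1)}}\le C\int g|\nabla\zeta|,
\]
where $C$ depends only on $d$, $b$ and $F_+$. Let $\theta\to\chi_{[0,\eta]}$, and then let $\zeta$ approximate $\chi_{B_r}$ by radial, piecewise linear functions. The function $\mu(r)=|(\Gamma+\ov B_\eta)\cap B_r|$ is locally Lipschitz, and it is positive for $r>0$ because $0\in\Gamma$. It satisfies
\[
\mu(r)+\mu(r)^{\frac{d-1}d}\le C\mu'(r)\qquad\text{for almost every }r\in(0,R-1).
\]
The second term gives $\mu(1)\geq(Cd)^{-d}$. The first then gives
\[
|B_{R-1}|\geq\mu(R-1)\geq(Cd)^{-d}e^{(R-2)/C}.
\]
This is false once $R$ is large in terms of $C$ and $d$, which proves the proposition.
\end{proof}

\subsection{Verification of the cube criterion}

\begin{proof}[Proof of Theorem~\ref{thm_pinch}]
Let $v=F_--(d-1)/b_0>0$. Where the field is regular, a closed ball of radius $b_0$ is stable. If such a ball $B(s)$ is translated at speed $v$, then $1-\chi_{B(s)}$ is a supersolution, because the normal velocity is at most $v\le H+F$. By comparison, the evolution of $B(0)$ contains $B(s)$ as long as the moving ball stays in the interior of the regular region.

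Let $L\geq L_1:=R+b+1$, and let the field be regular on $\Lambda_{4L}$. Suppose that $S$ is stable and avoids $\Lambda_{4L}$, and that $\RR_t(S)$ meets $\Lambda_L$. By Proposition~\ref{prop_finger}, $\RR_{t+T}(S)$ contains a ball of radius $b_0$ with center in $\Lambda_{2L}$. Moving this ball along segments, we see that $\Lambda_{2L}\subset\RR_{t+T'}(S)$ for $T'=T+4\sqrt dL/v$. So the field is $(L,T')$-spreading at $0$. If it is regular on $\Lambda_{(2n_d+1)L}$, then moreover the evolution of the stable set $\ov B_{b_0}$ meets $\partial\Lambda_{2n_dL}$. Hence \Pcube{} holds as soon as
\begin{equation}\label{eq_reg}
\Pm[\text{the field is regular on }\Lambda_{(2n_d+1)L}]\geq1-p_d.
\end{equation}
We take $L=L_1$ and $R_0=(2n_d+1)L_1$, and apply Theorem~\ref{thm_cube}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_poisson}]
Let $L_1=L_1(d)$ be the constant of the previous proof for $F_-=F_+=1$. It does not depend on $C_{1A}$ or $C_{1F}$. The change of variables $(x,t)\mapsto(F_{uni}x,F_{uni}^2t)$ preserves $a=1$ and turns the forcing $F_{uni}$ into $1$. So for $F_-=F_+=F_{uni}$, condition \eqref{eq_reg} implies \Pcube{} with $L=\max\{1,L_1/F_{uni}\}$.

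The event in \eqref{eq_reg} occurs if $\Lambda_{(2n_d+2)L}$ contains no Poisson point. This has probability at least $1-\rho\,(4(n_d+1)L)^d$, which is at least $1-p_d$ if $\rho\le\rho_0(d)$ and $F_{uni}\geq C_0(d)\rho^{1/d}$. The field \eqref{eq_poisson} has range of dependence $2$. Theorem~\ref{thm_cube} and Remark~\ref{rem_range} now give \Pplus{} with $\alpha=1$.
\end{proof}

\section{Optimality of the rate and of the threshold}\label{s_opt}

\begin{proof}[Proof of Theorem~\ref{thm_opt}\textup{(a)}]
Assume \Pstar{} with rate $\alpha$. Let $\kappa=\kappa_1$ be as in Lemma~\ref{lem_ball}, and let $I=[0,(\kappa+1)he_1]$. With probability at least $e^{-Ch}$, each of the disjoint balls $B_{1/8}(je_1/4)$ with $0\le j\le4(\kappa+1)h+1$ contains a Poisson point. Then $F<-2(d-1)$ on $I+\ov B_{1/2}$.

Suppose that such a field belongs to $E_h(\ov B_h)$. By Lemmas~\ref{lem_ball} and~\ref{lem_fill} there is a stable set $K$ with $0\in K\subset\ov B_{\kappa h}$. Move a point $x$ along $I$ from its far end towards the origin, until $\ov B_{1/2}(x)$ first meets $K$, say at $y$. The function $\frac12-|\cdot-x|$ touches $1-\chi_K$ from below at $y$. Stability gives $2(d-1)+F(y)\geq0$, a contradiction. Hence $\Pm[E_h(\ov B_h)]\le1-e^{-Ch}$ for all $h\geq h_0$, and \eqref{eq_prob} forces $\alpha\le1$.
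\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_opt}\textup{(b)}]
Let $\{X_i\}$ be a planar Poisson process whose intensity is critical for percolation of $\mathcal O=\bigcup_i\ov B_{1/2}(X_i)$. Put
\[
a\equiv0,\qquad F(x)=\max_i\big(\tfrac12-|x-X_i|\big)_+.
\]
By \cite[Theorem~1.1(ii)]{ATT18}, for each $\lambda>0$ the probability that $\mathcal O$ contains a left-right crossing of $[0,\lambda s]\times[0,s]$ is bounded away from $0$ and $1$, uniformly in $s\geq1$.

We glue $O(r/w)$ crossings of $w\times2w$ rectangles and $w\times w$ squares with the Harris--FKG inequality \cite[Theorem~2.2]{MR96}. This shows that $\mathcal O$ crosses $Q=[0,w]\times[-w,r]$ from bottom to top with probability at least $\exp(-Cr/w)$. Almost surely such a crossing can be taken to be a polygonal path in $Q\cap\{F>0\}$. Its starting point is a stable set for $(A,F)_Q$. A point that moves along the path at speed at most $F$ defines a supersolution. So $E^\uparrow_{w,r}$ occurs, and the other directions are the same.

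Suppose that \Pstar{} holds, and let $\kappa=\kappa_2$. With a probability $c>0$ independent of $h$, the set $\mathcal O$ has no vertical crossing of $[\frac32h,(\kappa+1)h]\times[0,h]$. Then the open set $\mathcal O^c$ contains a path from $\ov B_{2h}$ to the complement of $\ov B_{\kappa h}$ that avoids $\ov B_h$. In $\mathcal O^c$, equation \eqref{eq_ls} reads $\partial_tu=0$. So the evolution of a subset of $\ov B_h$ never meets this path, and the conclusion of Lemma~\ref{lem_ball} fails for $k=2$. Hence $\Pm[E_h(\ov B_{2h})]\le1-c$ for all $h\ge h_0$, which contradicts \eqref{eq_prob}.
\end{proof}

\end{document}
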